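\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\oo}{\mathbb{O}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\DD}{\overline{\mathcal{D}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{{$\scriptscriptstyle\blacksquare$}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Slice Fueter-regular functions: a proof in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Ghiloni proved that the octonionic slice Fueter-regular functions of
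M.~Jin, G.~Ren and I.~Sabadini are exactly the slice functions whose stem
functions solve a certain Vekua system, and that they are real analytic.

We give a short self-contained proof. One equation of the system provides a
local potential $\phi$, and the other says that $x_1\phi$ is harmonic in the
plane. This takes the place of both the regularity theory of Fueter-regular
functions and Whitney's theorem on differentiable even functions. It also
lowers the hypotheses $\cC^2$ and $\cC^3$ of the original statement to $\cC^1$.
\end{abstract}

\maketitle

\section{Introduction}

Slice Dirac-regular functions were defined in \cite{JRS} by M.~Jin, G.~Ren and
I.~Sabadini. They are functions of an octonionic variable, built from
$O(3)$-equivariant solutions of Fueter's system in four real variables. In
\cite{G}, R.~Ghiloni renamed them \emph{slice Fueter-regular} and determined
their structure. They are slice functions in the ordinary sense of \cite{GP},
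they are real analytic, and they are characterized by a Vekua system in two
variables. These are Theorems 1, 2 and 3 of \cite{G}.

The purpose of this note is to prove the three theorems by plane calculus.

The delicate points are the real ones, where the Vekua system is singular. In
\cite{G} a solution is first lifted to $\R^4$. Whitney's theorem on
differentiable even functions \cite{Wh} shows that the lift is of class
$\cC^1$, and this is the reason why the two components of the solution are
required to be of classes $\cC^2$ and $\cC^3$. Analyticity on a quaternionic
slice then comes from the splitting lemma of \cite{JRS} and the theory of
Fueter-regular functions. Finally, \cite[Proposition 7]{GP} carries it to the
whole domain.

We proceed in the opposite order, and prove analyticity in the plane before
lifting anything (Lemma \ref{lem:potential}). Only a convergent power series
then has to be lifted, and none of the results just listed is needed. Besides
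elementary properties of power series, we use two textbook facts, applied to
each real component.
\begin{itemize}
\item[(A)] A closed $1$-form of class $\cC^1$ on a convex open subset of
$\R^2$ is the differential of a function of class $\cC^2$.
\item[(B)] A function of class $\cC^2$ with zero Laplacian on an open subset
of $\R^2$ is real analytic.
\end{itemize}

The potential we use has a history. The Vekua system in question is that of
axially monogenic functions \cite{LB,So}. The fact that multiplication by $x_1$
turns solutions of $\Delta\phi+2x_1^{-1}\partial_1\phi=0$ into harmonic
functions is a case of A.~Weinstein's correspondence principle \cite{We}. The
closest earlier argument is A.~Perotti's proof of the inverse Fueter theorem
\cite[Theorem 3]{P}, where the same potential and the same harmonic function
occur. There the given function is monogenic from the outset, and the potential
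is taken of class $\cC^\infty$. What we add is the observation that this
computation works for $\cC^1$ solutions, across the real axis, and thus
supplies all the regularity that the three theorems require. The formulas for
the lift and the variable $s=x_1^2$ are those of \cite{G}.

More recently, X.~Dou, G.~Ren, Z.~Zhu and T.~Yang \cite{DRZY} extended real
analyticity to non-circular domains and strengthened the maximum modulus
principle of \cite{G}. Their definition takes sliceness as a hypothesis. We do
not revisit that principle, nor the integral formulas and series expansions
which \cite{G} obtains as applications.

\subsection{Structure of the paper}
The rest of this section contains the definitions. The theorems are stated in
Section \ref{sec:results} and proved in Section \ref{sec:proofs}.
Section \ref{sec:final}, which the proofs do not use, weakens the hypothesis at
the real axis further.

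\subsection{Slice functions over $\oo$}
Let $\oo=\R^8$ be the algebra of octonions and let $\sph=\{I\in\oo:I^2=-1\}$ be
the unit sphere of its imaginary subspace. Given an open set $D\subset\R^2$,
symmetric under $(x_0,x_1)\mapsto(x_0,-x_1)$, put
\[
\Omega_D:=\{x_0+x_1I:(x_0,x_1)\in D,\ I\in\sph\}.
\]
A \emph{stem function} is a map $F=(F_1,F_2):D\to\oo^2$ with $F_1$ even and
$F_2$ odd in $x_1$. It induces the \emph{slice function} $f=\I(F)$ on
$\Omega_D$, given by
\[
f(x_0+x_1I):=F_1(x_0,x_1)+IF_2(x_0,x_1).
\]
The map $\I$ is injective, since $f(x_0+x_1I)\pm f(x_0-x_1I)$ equal $2F_1$ and
$2IF_2$. Write $\partial_h:=\partial/\partial x_h$. For $F$ of class $\cC^1$,
one defines on $\Omega_D\setminus\R$
\[
\overline{\partial}f:=\tfrac12\,\I\big((\partial_0F_1-\partial_1F_2,\
\partial_1F_1+\partial_0F_2)\big),\qquad f'_s:=\I\big((F_2/x_1,\,0)\big).
\]

\subsection{Slice Fueter-regular functions}
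Write the points of $\R^4$ as $v=(x_0,\bx)$ with $\bx=(x_1,x_2,x_3)$. Real
matrices $A\in O(3)$ act on the last three entries of the elements of $\R^4$
and of $\oo^4$. Let $E\subset\R^4$ be open and $O(3)$-invariant. An
\emph{$O(3)$-stem function} is a map
\[
\cF=(\cF_0,\vec{\cF}\,)=(\cF_0,\cF_1,\cF_2,\cF_3):E\to\oo^4
\]
such that $\cF(Av)=A\cF(v)$ for all $v\in E$ and $A\in O(3)$.

Let $\cN$ be the set of pairs $\II=(I,J)$ of orthogonal elements of $\sph$. For
such a pair, $1,I,J,IJ$ are orthonormal, and we set
$v_\II:=x_0+x_1I+x_2J+x_3IJ$. On $\Theta_E:=\{v_\II:v\in E,\ \II\in\cN\}$, the
\emph{$O(3)$-slice function} $f=\I_{O(3)}(\cF)$ is given by
\begin{equation}\label{eq:O3slice}
f(v_\II):=\cF_0(v)+I\cF_1(v)+J\cF_2(v)+(IJ)\cF_3(v).
\end{equation}
That this is unambiguous will be part of Theorem \ref{thm:1}. One calls $f$
\emph{slice Fueter-regular} if $\cF$ is of class $\cC^1$ and satisfies on $E$
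\begin{equation}\label{eq:fueter}
\partial_0\cF_0-\dv\vec{\cF}=0,\qquad
\grad\cF_0+\partial_0\vec{\cF}+\curl\vec{\cF}=0,
\end{equation}
where $\dv$, $\grad$ and $\curl$ refer to $\bx$. These are the four equations of
\cite[Definition 4.1]{JRS} in vector form.

\subsection{Notations}
We fix a non-empty $O(3)$-invariant open set $E\subset\R^4$, not necessarily
connected, and put
\begin{align*}
D&:=\{(x_0,x_1):(x_0,x_1,0,0)\in E\},\\
D^*&:=\{(x_0,s):s\geq0,\ (x_0,\sqrt{s})\in D\},\qquad
D^*_+:=D^*\cap\{s>0\}.
\end{align*}
The symbol $\R$ also stands for the $x_0$-axis of $\R^2$, $\R^4$ and $\oo$. For
$\bx\in\R^3$ and $a\in\oo$, we write $\bx a:=(x_1a,x_2a,x_3a)$.

\section{The results}\label{sec:results}

\subsection{Comparison of the theories}
The first theorem identifies the two kinds of slice function.

\begin{thm}\label{thm:1}
We have $\Theta_E=\Omega_D$, and the $O(3)$-slice functions on this set are
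exactly the slice functions. In detail, for an $O(3)$-stem function $\cF$ define
$\Phi(\cF):=(F_1,F_2)$ by
\[
F_1(x_0,x_1):=\cF_0(x_0,x_1,0,0),\qquad F_2(x_0,x_1):=\cF_1(x_0,x_1,0,0).
\]
\begin{enumerate}
\item[$(1)$] $\Phi$ is a bijection from the $O(3)$-stem functions on $E$ to the
stem functions on $D$. The map $\I_{O(3)}$ is well defined and equals
$\I\circ\Phi$.
\item[$(2)$] If $F=\Phi(\cF)$, then on $E\setminus\R$
\[
\cF(x_0,\bx)=\Big(F_1(x_0,|\bx|),\ \frac{\bx}{|\bx|}F_2(x_0,|\bx|)\Big).
\]
Moreover, $F$ is real analytic if and only if $\cF$ is.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:2}
A slice Fueter-regular function is real analytic, and so is its stem function.
\end{thm}

The third theorem is the characterization by the Vekua system.

\begin{thm}\label{thm:3}
Let $F=(F_1,F_2)$ be a stem function on $D$, let $f=\I(F)$ and let
$\cF=\Phi^{-1}(F)$. The following conditions are equivalent.
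\begin{enumerate}
\item[$(1)$] $f$ is slice Fueter-regular.
\item[$(2)$] $F$ is of class $\cC^1$ and, on $D\setminus\R$,
\begin{equation}\label{eq:vekua}
\partial_0F_1-\partial_1F_2-\frac{2F_2}{x_1}=0,\qquad
\partial_1F_1+\partial_0F_2=0.
\end{equation}
\item[$(2\mathrm{a})$] $F$ is of class $\cC^1$ and $\overline{\partial}f=f'_s$
on $\Omega_D\setminus\R$.
\item[$(2\mathrm{b})$] $F_2=x_1G_2$ for some $G_2:D\to\oo$, both $F_1$ and $G_2$
are of class $\cC^1$ and, on $D$,
\begin{equation}\label{eq:G}
\partial_0F_1-x_1\partial_1G_2-3G_2=0,\qquad
\partial_1F_1+x_1\partial_0G_2=0.
\end{equation}
\item[$(2\mathrm{c})$] There are $\oo$-valued functions $H_1,H_2$ of class
$\cC^1$ on an open neighborhood $D^{**}$ of $D^*$ such that, on $D$,
\begin{equation}\label{eq:FH}
F_1(x_0,x_1)=H_1(x_0,x_1^2),\qquad F_2(x_0,x_1)=x_1H_2(x_0,x_1^2),
\end{equation}
and such that the following two functions vanish on $D^*$:
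\begin{equation}\label{eq:PQ}
P:=\partial_0H_1-2s\,\partial_sH_2-3H_2,\qquad
Q:=2\,\partial_sH_1+\partial_0H_2.
\end{equation}
\end{enumerate}
When these conditions hold, $F$, $\cF$ and $f$ are real analytic, and $G_2$,
$H_1$, $H_2$ can be chosen real analytic.
\end{thm}

\begin{remark}
By its last sentence, Theorem \ref{thm:3} stays true if higher
differentiability is demanded of any of the functions involved. Demanding class
$\cC^2$ of $F_1,H_1$ and class $\cC^3$ of $F_2,G_2,H_2$ gives
\cite[Theorem 3]{G}. In \cite{G} the $\cC^1$ version is stated only for domains
that do not meet $\R$. \bs
\end{remark}

\subsection{The Cauchy-Riemann-Fueter operator on the slices}
For $\II=(I,J)\in\cN$, let $\DD_\II f$ be the result of applying
$\partial_0+I\partial_1+J\partial_2+(IJ)\partial_3$ to $v\mapsto f(v_\II)$. We
also recover the description of slice Fueter-regularity by these operators, see
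\cite[Proposition 4.2]{JRS} and \cite[Section 1.3]{G}.

\begin{cor}\label{cor:slices}
Let $f=\I(F)$ with $F$ of class $\cC^1$. If $f$ is slice Fueter-regular, then
$\DD_\II f=0$ on $E$ for every $\II\in\cN$. Conversely, if $\DD_\II f=0$ on
$E\setminus\R$ for one $\II\in\cN$, then $f$ is slice Fueter-regular.
\end{cor}

\section{The proofs}\label{sec:proofs}

\subsection*{Proofs of Section 2.1}
To each stem function $F$ we attach the functions
\[
H_1(x_0,s):=F_1(x_0,\sqrt{s}),\qquad H_2(x_0,s):=F_2(x_0,\sqrt{s})/\sqrt{s}
\]
on the open set $D^*_+$. They are of class $\cC^1$, or real analytic, when $F$
is. By parity, they satisfy \eqref{eq:FH} on $D\setminus\R$.

\begin{lem}\label{lem:series}
If $F$ is real analytic, then $H_1$ and $H_2$ extend real analytically to an
open neighborhood $D^{**}$ of $D^*$, and \eqref{eq:FH} holds on all of $D$.
\end{lem}

\begin{proof}
Let $(y,0)\in D$. On a square $\{|x_0-y|<\varepsilon,\ |x_1|<\varepsilon\}
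\subset D$, the Taylor series of $F_1$ and $F_2$ converge absolutely to these
functions. By parity they have the form
\[
F_1=\sum_{j,k}a_{jk}(x_0-y)^jx_1^{2k},\qquad
F_2=x_1\sum_{j,k}b_{jk}(x_0-y)^jx_1^{2k}.
\]
Replacing $x_1^2$ by $s$ in the two sums extends $H_1$ and $H_2$ to the
rectangle $R_y:=\{|x_0-y|<\varepsilon,\ |s|<\varepsilon^2\}$, and
\eqref{eq:FH} holds on the whole square. If two such rectangles meet, their
intersection is a rectangle whose upper half lies in $D^*_+$, so the two
extensions agree on it by the identity principle. Take
$D^{**}:=D^*_+\cup\bigcup_yR_y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The points of $E$ are the points $(x_0,t\bu)$ with $(x_0,t)\in D$ and $\bu$ a
unit vector of $\R^3$. Let $\cF$ be an $O(3)$-stem function and let
$F:=\Phi(\cF)$. The matrix $\mathrm{diag}(1,-1,-1)$ fixes $(x_0,t,0,0)$, so
$\cF_2$ and $\cF_3$ vanish at this point. Applying a matrix of $O(3)$ with first
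column $\bu$, we obtain
\begin{equation}\label{eq:lift}
\cF(x_0,t\bu)=\big(F_1(x_0,t),\ \bu F_2(x_0,t)\big).
\end{equation}
The vector $t\bu$ determines $(t,\bu)$ up to a common sign, except that $\bu$ is
arbitrary when $t=0$. Hence the right-hand side of \eqref{eq:lift} depends only
on $(x_0,t\bu)$ exactly when $F_1$ is even and $F_2$ is odd in $t$. Thus $F$ is
a stem function, and it determines $\cF$. Conversely, every stem function $F$
defines a map $\cF$ by \eqref{eq:lift}. This map restricts to $F$, and it is
equivariant because $A\in O(3)$ merely replaces $\bu$ by $A\bu$. So $\Phi$ is
bijective, and $t=|\bx|$ gives the formula in (2).

Let $v=(x_0,t\bu)\in E$ and $\II=(I,J)\in\cN$. Then $v_\II=x_0+tK$ with
$K:=u_1I+u_2J+u_3IJ\in\sph$, and every $K\in\sph$ occurs (take $I=K$). Hence
$\Theta_E=\Omega_D$. By \eqref{eq:lift}, the right-hand side of
\eqref{eq:O3slice} is $F_1(x_0,t)+KF_2(x_0,t)=\I(F)(v_\II)$. This proves (1).

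Finally, let $f:=\I(F)$. Wherever \eqref{eq:FH} holds, we have
\begin{equation}\label{eq:radial}
\cF(x_0,\bx)=(H_1,\ \bx H_2),\qquad f(x_0+w)=H_1+wH_2
\end{equation}
for imaginary $w$, with $H_1,H_2$ evaluated at $s=|\bx|^2$ and $s=|w|^2$
respectively. If $F$ is real analytic, Lemma \ref{lem:series} and
\eqref{eq:radial} show that $\cF$ and $f$ are real analytic. If $\cF$ is real
analytic, so is its restriction $F$.
\end{proof}

The next lemma is the main step. Its hypothesis says nothing about second
derivatives, or about parity.

\begin{lem}\label{lem:potential}
If $F:D\to\oo^2$ is of class $\cC^1$ and satisfies \eqref{eq:vekua} on
$D\setminus\R$, then $F$ is real analytic on $D$.
\end{lem}

\begin{proof}
By continuity, the equations
\[
x_1(\partial_0F_1-\partial_1F_2)-2F_2=0,\qquad \partial_1F_1+\partial_0F_2=0
\]
hold on all of $D$. The second says that $F_1\,dx_0-F_2\,dx_1$ is closed. By
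(A), on any open disc in $D$ there is $\phi$ of class $\cC^2$ with
$F=(\partial_0\phi,-\partial_1\phi)$. The first equation now gives
\[
\Delta(x_1\phi)=x_1\Delta\phi+2\partial_1\phi
=x_1(\partial_0F_1-\partial_1F_2)-2F_2=0.
\]
By (B), $x_1\phi$ is real analytic. It vanishes for $x_1=0$, so its Taylor
series at a real point is divisible by $x_1$. Therefore the continuous function
$\phi$ is real analytic on the whole disc, and so is $F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:2} and \ref{thm:3}]
Theorem \ref{thm:2} is contained in Theorem \ref{thm:3}. Each of the five
conditions implies that $F$ is of class $\cC^1$, so we assume this. Then
\eqref{eq:PQ} defines $P$ and $Q$ on $D^*_+$.

We first compare the systems off the real axis. By \eqref{eq:FH},
\[
\partial_1F_1=2x_1\partial_sH_1,\qquad \partial_1F_2=H_2+2s\,\partial_sH_2,
\]
so the left-hand sides of \eqref{eq:vekua} are $P$ and $x_1Q$. By
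\eqref{eq:radial},
\[
\grad\cF_0=2\bx\,\partial_sH_1,\qquad \dv\vec{\cF}=3H_2+2s\,\partial_sH_2,
\qquad \curl\vec{\cF}=0,
\]
so the left-hand sides of \eqref{eq:fueter} are $P$ and $\bx Q$. Consequently
\begin{equation}\label{eq:equiv}
\text{\eqref{eq:fueter} on $E\setminus\R$}\iff
\text{$P=Q=0$ on $D^*_+$}\iff
\text{\eqref{eq:vekua} on $D\setminus\R$}.
\end{equation}

$(1)\Longrightarrow(2)$. This follows from \eqref{eq:equiv}.

$(2)\Longrightarrow(1)$ and $(2\mathrm{c})$. By Lemma \ref{lem:potential}, $F$
is real analytic. By Lemma \ref{lem:series} and \eqref{eq:radial}, so are
$H_1,H_2$ on $D^{**}$, $\cF$ on $E$ and $f$ on $\Omega_D$. The first two
conditions in \eqref{eq:equiv} extend by continuity to $E$ and to $D^*$.

$(2\mathrm{c})\Longrightarrow(2\mathrm{b})\Longrightarrow(2)$. With
$G_2(x_0,x_1):=H_2(x_0,x_1^2)$, the left-hand sides of \eqref{eq:G} are $P$ and
$x_1Q$. This $G_2$ is real analytic if $H_2$ is. Substituting $F_2=x_1G_2$ turns
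\eqref{eq:vekua} into \eqref{eq:G}.

$(2)\Longleftrightarrow(2\mathrm{a})$. The left-hand sides of \eqref{eq:vekua}
form the stem function of $2(\overline{\partial}f-f'_s)$, and $\I$ is injective.

The final assertion of the theorem has been proved along the way.
\end{proof}

\subsection*{Proof of Section 2.2}
\begin{proof}[Proof of Corollary \ref{cor:slices}]
Put $(e_1,e_2,e_3):=(I,J,IJ)$ and $w:=\sum_hx_he_h\neq0$. By \eqref{eq:radial},
for $h=1,2,3$,
\[
\partial_h\big(f(v_\II)\big)=e_hH_2+2x_h(\partial_sH_1+w\,\partial_sH_2).
\]
Since $\oo$ is alternative, $e_h(e_ha)=-a$ and $w(wa)=-|w|^2a$ for all
$a\in\oo$. Hence $\DD_\II f=P+wQ$ on $E\setminus\R$. Comparing $w$ with $-w$, we
see that this vanishes identically if and only if $P=Q=0$ on $D^*_+$. By
\eqref{eq:equiv} and Theorem \ref{thm:3}, that is equivalent to slice
Fueter-regularity. In this case $f$ is real analytic, so $\DD_\II f$ vanishes on
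$E\cap\R$ as well.
\end{proof}

\section{Final remarks}\label{sec:final}

The proof of Lemma \ref{lem:potential} shows how little has to be assumed at the
real axis. Let $F$ be a stem function of class $\cC^1$ on $D\setminus\R$ which
solves \eqref{eq:vekua}, and suppose only that $x_1^2F_2$ tends to $0$ at every
point of $D\cap\R$. \emph{Then $F$ extends real analytically to $D$.}

Indeed, let $B\subset D$ be a disc with real center. On its open upper half,
construct $\phi$ as before, so that $x_1\phi$ is harmonic there. Given
$(y,0)\in B$ and $\varepsilon>0$, choose a box
$\{|x_0-y|\leq\delta,\ 0<x_1\leq\delta\}\subset B$ on which
$|\partial_1\phi|=|F_2|\leq\varepsilon x_1^{-2}$. Integration from the top side
gives $|\phi|\leq C+\varepsilon/x_1$ on the box, for some constant $C$. Thus
$x_1\phi$ tends to $0$ at $(y,0)$. By the Schwarz reflection principle,
$x_1\phi$ extends to a harmonic function on $B$ which is odd in $x_1$. So $\phi$
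extends to an even real analytic function, and
$(\partial_0\phi,-\partial_1\phi)$ is a real analytic stem function on $B$ which
agrees with $F$ off the axis.

In particular, in condition $(2)$ of Theorem \ref{thm:3} it is enough that $F$
be continuous on $D$ and of class $\cC^1$ on $D\setminus\R$. Boundedness of
$x_1^2F_2$ would not suffice for the extension, as the solution
$F=(0,\,x_1/|x_1|^3)$ from \cite[Section 2.1]{G} shows.

\end{document}
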